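\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=cyan,citecolor=cyan,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\parent}{\operatorname{par}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\CID}{\mathsf{CID}}
\newcommand{\Lab}{\mathsf{L}}
\newcommand{\Rec}{\mathsf{R}}

\title{Simple Dual Vertex Failure Connectivity Labels\\ via Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

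\begin{document}
\maketitle

\begin{abstract}
A $2$-VFT connectivity labeling scheme gives every vertex of an $n$-vertex graph $G$ a short label, so that the labels of two vertices $u,v$ and of a set $F$ of at most two failed vertices reveal whether $u$ and $v$ are connected in $G\setminus F$. The main theorem of [Parter and Petruschka, DISC 2022] is a deterministic scheme with $O(\log^3 n)$-bit labels, polylogarithmic decoding time and $\widetilde{O}(n^2)$ preprocessing time.

We give a short, self-contained proof of this theorem, which also reduces the label length to $O(\log^2 n)$ bits. Each vertex of a depth-first search tree has a record consisting of five vertices and one bit, and a label is a list of $O(\log n)$ records. The decoder identifies the component of a vertex by climbing the tree in at most two steps.
\end{abstract}

\section{Introduction}

Fault-tolerant labeling schemes, introduced by Courcelle and Twigg \cite{CT07}, are data structures whose contents are split among the elements of a graph. In an \emph{$f$-vertex fault tolerant} ($f$-VFT) connectivity labeling scheme, a query $\langle u,v,F\rangle$ consists of a set $F$ of at most $f$ failed vertices and two vertices $u,v\notin F$. The decoder sees the labels of these vertices and nothing else, and must decide whether $u$ and $v$ are connected in $G\setminus F$.

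One failure is easily handled with the block-cut tree. For two failures, Parter and Petruschka \cite{PP22} obtained labels of $O(\log^3 n)$ bits, which to our knowledge is the best bound stated so far. Their proof studies replacement paths with respect to an arbitrary spanning tree. It first calls a separate \emph{single-source} $2$-VFT scheme, either that of Choudhary \cite{Cho16} or a four-case construction of their own. It then builds one scheme for failures that are unrelated in the tree, a second for a special ``all-heavy'' configuration, and a reduction from the remaining configurations to that one. This note addresses the following question.
\begin{quote}
\emph{Can one elementary construction handle all placements of the two failures?}
\end{quote}

\paragraph{Labels for Many Failures.}
Later work gave deterministic schemes for every $f$. The label length is $O(f^7\log^{13}n)$ in Parter, Petruschka and Pettie \cite{PPP24}, $O(f^4\log^{7.5}n)$ in Long, Pettie and Saranurak \cite{LPS25}, and $\widetilde{O}(f^2)$ in Long \cite{Lon26}. These schemes solve a much more general problem. They rest on low-degree or expander hierarchies together with sparsified shortcut graphs, and their preprocessing time is stated as polynomial.

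\paragraph{Small Vertex Cuts and Depth-First Search.}
Depth-first search (DFS) has been used to find cuts of size one and two since Tarjan \cite{Tar72} and Hopcroft and Tarjan \cite{HT73}. Closest to our approach are the \emph{centralized} connectivity oracles of Kosinas \cite{Kos23,Kos25}. In particular, \cite{Kos25} handles two failures directly on a DFS tree, as a warm-up for three. That oracle consults global structures at query time, such as a level-ancestor structure and reordered copies of the tree, which a decoder of labels cannot access.

\subsection{Our Contribution}

We prove the following strengthening of the main theorem of \cite{PP22} (Theorem 1.2 in the arXiv version). Running times refer to a RAM with $\Theta(\log n)$-bit words.

\begin{theorem}[$2$-VFT Connectivity Labels]\label{thm:main}
Every $n$-vertex graph has a deterministic $2$-VFT connectivity labeling scheme with labels of $O(\log^2 n)$ bits, decoding time $O(\log n)$, and preprocessing time $O(n^2)$.
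\end{theorem}

The proof uses two facts about trees: a DFS tree has no cross edges, and a root-to-leaf path has at most $\log_2 n$ light vertices. It needs no auxiliary labeling scheme, replacement paths, sparse certificates or SPQR trees.

\paragraph{Origin of the Ingredients.}
The parameters $\first$, $\last$ and $M$ defined below are known: they are essentially the low point of \cite{Tar72} and the points $\mathit{high}_p$ and $M_p$ of Georgiadis and Kosinas \cite{GK20}. Ranking children by their low points goes back to \cite{HT73}. We claim no novelty for the graph-theoretic Lemma~\ref{lem:cut}, or for reconnecting a subtree through a surviving back edge; both follow the approach of \cite{Kos23,Kos25}. Analogs of $M$ and $\last$ also appear in the ``Down case'' of the single-source scheme of \cite{PP22}, and Observation~\ref{obs:lookup} is taken from that paper. Our contribution is to arrange these ingredients so that the whole query can be answered locally. The main point is that the search among the children of a failed vertex can be replaced by one stored bit and one stored child (Claim~\ref{claim:test}).

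\subsection{Preliminaries}

As in \cite{PP22}, the graph $G=(V,E)$ is undirected and connected.\footnote{Otherwise, label each component separately and add its name to the labels. The decoder first compares the components of $u$ and $v$, and then ignores failures in other components.} Fix a DFS tree $T$ of $G$ with root $s$. We use its standard property \cite{Tar72}: \emph{every edge of $G$ joins a vertex to one of its ancestors}. Write $\parent(a)$ for the parent of $a$, and $T_a$ for the set of descendants of $a$, including $a$. The tree path from $a$ to $b$ is $T[a,b]$, and $T[a,b)$ is this path without $b$. If $a$ is a proper ancestor of $b$, the \emph{child of $a$ towards $b$} is its child on $T[a,b]$.

\paragraph{Vertex IDs.}
We identify vertices with their preorder numbers. Thus $s=1$, numbers increase down every root-to-leaf path, and $T_a$ is an interval starting at $a$. A vertex $a$ is always stored as the two endpoints of this interval, so ancestry between stored vertices can be tested in constant time \cite{KNR92}.

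\paragraph{Heavy-Light Tree Decomposition \cite{ST83}.}
For each non-leaf $a$, fix a child $h(a)$ with a largest subtree and call it \emph{heavy}. All other children of $a$ are \emph{light}. A light vertex $c$ has $|T_c|\le |T_{\parent(c)}|/2$, so each path $T[s,a]$ contains at most $\log_2 n$ light vertices.

\begin{definition}[Exits]\label{def:exits}
An \emph{exit} of a vertex $c\neq s$ is a vertex of $T[s,\parent(c))$ that has a neighbor in $T_c$. If $c$ has an exit, then:
\begin{itemize}
\item $\first(c)$ and $\last(c)$ are its smallest and largest exits;
\item $M(c)$ is the lowest common ancestor of all vertices of $T_c$ that are adjacent to an exit of $c$;
\item $c$ \emph{straddles} an ancestor $x$ if $\first(c)<x<\last(c)$.
\end{itemize}
A vertex without exits straddles nothing. If some child of a vertex $a$ has an exit, the \emph{leading child} $\lead(a)$ is such a child $d$ with minimum $\first(d)$, with ties broken arbitrarily.
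\end{definition}

The DFS property immediately gives:

\begin{observation}\label{obs:exit}
Every edge leaving $T_c$ ends at $\parent(c)$ or at an exit of $c$.
\end{observation}

\section{Dual Failure Connectivity Labels}

\subsection{Technical Overview}

Let $\CID(u)$ be the smallest vertex in the component of $u$ in $G\setminus F$. We compute $\CID(u)$ from the labels of $u$ and $F$. The query $\langle u,v,F\rangle$ is then answered by comparing $\CID(u)$ with $\CID(v)$.

Walk from $u$ towards the root. If no failure is met, then $\CID(u)=s$. Otherwise the walk stops at a child $c$ of a failed vertex. If $T_c$ contains no failure, then either it is a whole component or the walk can continue from a surviving exit of $c$. The only other possibility is that $T_c$ contains the second failure, and Section~\ref{sec:dep} shows how to finish in that case.

\subsection{Construction of the Labels}

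The \emph{record} $\Rec(c)$ of a vertex $c\ne s$ contains $c$ and $\parent(c)$. If $c$ has an exit, it also contains $\first(c)$, $\last(c)$, $M(c)$ and the bit
\[
\beta(c)=\begin{cases}1&\text{if some child of $M(c)$ straddles $\parent(c)$,}\\ 0&\text{otherwise.}\end{cases}
\]
The labels are given by Algorithm~\ref{alg:label}. Each holds at most $\log_2 n+2$ records of $O(\log n)$ bits, so its length is $O(\log^2 n)$.

\begin{algorithm}[h]
\caption{The label $\Lab(a)$ of a vertex $a$}\label{alg:label}
\textbf{store} the vertex $a$\;
\textbf{store} $\Rec(h(a))$ and $\Rec(\lead(a))$ in designated fields, when these children exist\;
\textbf{store} $\Rec(c)$ for every light vertex $c\in T[s,a]$\;
\end{algorithm}

\begin{observation}\label{obs:lookup}
Let $x$ be a proper ancestor of $u$, and let $c$ be the child of $x$ towards $u$. Then $\Rec(c)$ can be found from $\Lab(x)$ and $\Lab(u)$ in $O(\log n)$ time.
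\end{observation}
\begin{proof}
The record is in $\Lab(x)$ if $c$ is heavy, and in $\Lab(u)$ if $c$ is light. Scan both labels for a record whose vertex has parent $x$ and is an ancestor of $u$.
\end{proof}

\subsection{One Failure Lies Below the Other}\label{sec:dep}

Throughout this subsection, $c$ is a child of $x$ and $y\in T_c\setminus\{c\}$. We want to know whether $c$ is connected to $s$ in $G\setminus\{x,y\}$, where the answer is ``no'' if $x=s$. Put
\[
A=T[s,x)\qquad\text{and}\qquad B=T_c\setminus T_y .
\]
See Figure~\ref{fig:dep}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[v/.style={circle,fill=black,inner sep=1.4pt},f/.style={circle,fill=red,inner sep=2.2pt}]
\draw[thick] (0,0)--(8.4,0);
\draw[thick,fill=gray!15] (8.4,0)--(10.6,0.8)--(10.6,-0.8)--cycle;
\node at (10.1,-0.2) {$T_d$};
\draw[dashed,rounded corners] (-0.4,-0.75) rectangle (2.2,0.3);
\draw[dashed,rounded corners] (3.7,-0.75) rectangle (6.5,0.3);
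\node at (0.9,-1.05) {$A$};
\node at (5.1,-1.05) {$B$};
\node[v,label=below:{$s$}] at (0,0) {};
\node[v,label=below:{$\first(d)$}] (p) at (1.3,0) {};
\node[f,label=below:{$x$}] at (2.95,0) {};
\node[v,label=below:{$c$}] at (4.1,0) {};
\node[v,label=below:{$\last(d)$}] (q) at (5.6,0) {};
\node[f,label=below:{$y$}] at (7.3,0) {};
\node[v,label=below:{$d$}] at (8.4,0) {};
\node[v] (p1) at (10.2,0.4) {};
\node[v] (q1) at (9.4,0.15) {};
\draw[blue] (p1) to[bend right=25] (p);
\draw[blue] (q1) to[bend right=30] (q);
\end{tikzpicture}
\caption{A child $d$ of $y$ that straddles $x$ joins $A$ to $B$. The root is on the left.}\label{fig:dep}
\end{figure}

\begin{lemma}\label{lem:cut}
Suppose that $c$ has an exit. Then $c$ is connected to $s$ in $G\setminus\{x,y\}$ if and only if $M(c)\notin T_y$ or some child of $y$ straddles $x$.
\end{lemma}
\begin{proof}
The sets $A$ and $B$ avoid the failures and are connected in $T$, with $s\in A$ and $c\in B$. By the definition of $M(c)$, an edge joins $A$ to $B$ if and only if $M(c)\notin T_y$. If a child $d$ of $y$ straddles $x$, then the failure-free subtree $T_d$ is adjacent to $\first(d)\in A$ and to $\last(d)\in T[c,y)\subseteq B$. So either condition connects $c$ to $s$.

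Now suppose that neither condition holds. Let $K$ be the union of $B$ and of all subtrees $T_d$, where $d$ is a child of $y$, that are adjacent to $B$. Since $c\in K$ and $s\notin K$, it suffices to show that every edge leaving $K$ ends at $x$ or $y$. By Observation~\ref{obs:exit}, such an edge ends in $A$, at $x$, or in $T_c\setminus K$.

It cannot end in $A$. Indeed, $B$ has no neighbor in $A$, and a subtree $T_d\subseteq K$ adjacent to $A$ would give $d$ exits in both $A$ and $B$, so that $d$ would straddle $x$. The set $T_c\setminus K$ consists of $y$ and the subtrees of the remaining children of $y$. These subtrees are not adjacent to $B$, by the choice of $K$, and are not adjacent to their sibling subtrees, by Observation~\ref{obs:exit}. Only $x$ and $y$ remain.
\end{proof}

The vertex $y$ may have too many children to list in its label. However, the decoder never has to inspect more than one of them.

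\begin{claim}\label{claim:test}
Given $\Rec(c)$ and $\Lab(y)$, one can decide in constant time whether $c$ is connected to $s$ in $G\setminus\{x,y\}$.
\end{claim}
\begin{proof}
If $c$ has no exit, the answer is ``no'' by Observation~\ref{obs:exit}. Otherwise we locate $M(c)$ by ancestry tests and apply Lemma~\ref{lem:cut}.

\smallskip\noindent\textbf{Case 1: $M(c)\notin T_y$.} The answer is ``yes''.

\smallskip\noindent\textbf{Case 2: $M(c)=y$.} The answer is the bit $\beta(c)$.

\smallskip\noindent\textbf{Case 3: $M(c)\in T_d$ for a child $d$ of $y$.} There is an edge from $T_c$ to $A$, and all such edges start in $T_d$. Hence $d$ is the only child of $y$ with an exit smaller than $x$. It follows that $d=\lead(y)$, and that no other child of $y$ straddles $x$. So the answer is ``yes'' exactly when $\lead(y)$ straddles $x$, which we read from $\Rec(\lead(y))$ in $\Lab(y)$.
\end{proof}

\subsection{The Decoding Algorithm}

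Algorithm~\ref{alg:decode} carries out the walk from the overview, for any $F$ with $|F|\le 2$ and any $u\notin F$.

\begin{algorithm}[h]
\caption{Computing $\CID(u)$ from the labels of $u$ and $F$}\label{alg:decode}
$w\gets u$\;
\While{$F$ contains an ancestor of $w$}{
  $x\gets$ the deepest ancestor of $w$ in $F$\;
  $c\gets$ the child of $x$ towards $u$; fetch $\Rec(c)$ by Observation~\ref{obs:lookup}\;
  \uIf{$T_c$ contains a vertex $y\in F$}{
    \Return $s$ if Claim~\ref{claim:test} reports that $c$ is connected to $s$, and $c$ otherwise\;
  }
  \uElseIf{$c$ has an exit and one of $\first(c),\last(c)$ is not in $F$}{
    $w\gets$ such a vertex\;
  }
  \Else{
    \Return $c$\;
  }
}
\Return $s$\;
\end{algorithm}

\begin{lemma}\label{lem:decode}
Algorithm~\ref{alg:decode} returns $\CID(u)$ in $O(\log n)$ time.
\end{lemma}
\begin{proof}
Let $C$ be the component of $u$ in $G\setminus F$. We maintain the invariant that \emph{$w$ is an ancestor of $u$ and lies in $C$}. If the loop condition fails, then $T[s,w]$ avoids $F$, so $s\in C$ and $\CID(u)=s$.

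Consider an iteration. By the invariant, $x$ is a proper ancestor of $w$, and $c$ is also the child of $x$ towards $w$. By the choice of $x$, the path $T[c,w]$ avoids $F$, so $c\in C$. Observation~\ref{obs:exit} then gives:
\begin{equation}\label{eq:trapped}
\text{if no exit of $c$ lies in $C$, then $C\subseteq T_c$ and $\CID(u)=c$.}
\end{equation}

\noindent\textbf{Case 1: $T_c$ contains some $y\in F$.} Then $F=\{x,y\}$ and $y\ne c$, so Claim~\ref{claim:test} applies and tells us whether $s\in C$. If so, $\CID(u)=s$. If not, then no exit of $c$ lies in $C$, because all exits lie on the failure-free path $T[s,x)$. Hence $\CID(u)=c$ by \eqref{eq:trapped}.

\smallskip\noindent\textbf{Case 2: $T_c$ avoids $F$.} Then $C$ contains $T_c$ and every exit of $c$ outside $F$. Thus an update of $w$ preserves the invariant. Suppose that no update is made. At most one exit of $c$ is in $F$, since $x$ is not an exit. So either $c$ has no exit, or $\first(c)=\last(c)$ is its only exit and has failed. Again $\CID(u)=c$ by \eqref{eq:trapped}.

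\smallskip
Each update moves $w$ above a further vertex of $F$. There are therefore at most two iterations, and each takes $O(\log n)$ time.
\end{proof}

\section{Preprocessing Time}

The tree $T$, the intervals $T_a$, the heavy children and the smallest neighbor of each vertex are computed in $O(|E|)=O(n^2)$ time.

The exits of $c$ are the vertices of $T[s,\parent(c))$ that are neighbors of $c$ or exits of a child of $c$. Representing sets by arrays of length $n$, we compute all exit sets bottom-up in $O(n)$ time per vertex and per tree edge. This gives $\first$, $\last$ and $\lead$.

A vertex of $T_c$ is adjacent to an exit of $c$ exactly when its smallest neighbor is less than $\parent(c)$. Hence one traversal of $T_c$ finds $M(c)$, and one scan of the children of $M(c)$ finds $\beta(c)$. Finally, $\Lab(a)$ is assembled by walking along $T[s,a]$. Each of these steps takes $O(n)$ time per vertex, so the total is $O(n^2)$.

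Together with Lemma~\ref{lem:decode} and the bound on the label length, this proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{PPP24}

\bibitem[Cho16]{Cho16}
K.~Choudhary.
An optimal dual fault tolerant reachability oracle.
In \emph{ICALP}, 2016.

\bibitem[CT07]{CT07}
B.~Courcelle and A.~Twigg.
Compact forbidden-set routing.
In \emph{STACS}, 2007.

\bibitem[GK20]{GK20}
L.~Georgiadis and E.~Kosinas.
Linear-time algorithms for computing twinless strong articulation points and related problems.
In \emph{ISAAC}, 2020. arXiv:2007.03933.

\bibitem[HT73]{HT73}
J.~E. Hopcroft and R.~E. Tarjan.
Dividing a graph into triconnected components.
\emph{SIAM J. Comput.}, 2(3):135--158, 1973.

\bibitem[KNR92]{KNR92}
S.~Kannan, M.~Naor and S.~Rudich.
Implicit representation of graphs.
\emph{SIAM J. Discrete Math.}, 5(4):596--603, 1992.

\bibitem[Kos23]{Kos23}
E.~Kosinas.
Connectivity queries under vertex failures: Not optimal, but practical.
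In \emph{ESA}, 2023. arXiv:2305.01756.

\bibitem[Kos25]{Kos25}
E.~Kosinas.
An optimal 3-fault-tolerant connectivity oracle.
In \emph{ICALP}, 2025. arXiv:2504.17937.

\bibitem[Lon26]{Lon26}
Y.~Long.
Vertex-failure distance oracles and labeling schemes: Compact and constant-approximate.
arXiv:2610.02016, 2026.

\bibitem[LPS25]{LPS25}
Y.~Long, S.~Pettie and T.~Saranurak.
Connectivity labeling schemes for edge and vertex faults via expander hierarchies.
In \emph{SODA}, 2025. arXiv:2410.18885.

\bibitem[PP22]{PP22}
M.~Parter and A.~Petruschka.
\~{O}ptimal dual vertex failure connectivity labels.
In \emph{DISC}, 2022. arXiv:2208.10168.

\bibitem[PPP24]{PPP24}
M.~Parter, A.~Petruschka and S.~Pettie.
Connectivity labeling and routing with multiple vertex failures.
In \emph{STOC}, 2024. arXiv:2307.06276.

\bibitem[ST83]{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. Syst. Sci.}, 26(3):362--391, 1983.

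\bibitem[Tar72]{Tar72}
R.~E. Tarjan.
Depth-first search and linear graph algorithms.
\emph{SIAM J. Comput.}, 1(2):146--160, 1972.

\end{thebibliography}

\end{document}
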